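\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}

\begin{document}
\title{Sigma-Delta Bit Streams Are Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sigma-Delta quantizer produces many more bits than its accuracy requires. Iwen and Saab showed how an encoder can remove this redundancy. We show that the redundancy is an error-correcting code, with no change to the quantizer. For every stable scheme of order at least two, applied to a random frame, a smooth frame or a bandlimited function, an adversary can alter a constant fraction of the bits at the cost of one order of accuracy. For finite frames the decoder is a short sequence of linear programs. It can work from a fixed, logarithmically small subset of the bits, so deleting the others already gives an error that is exponentially small in the bit-rate. Finally, we prove that the exponential accuracy of high-order one-bit schemes for bandlimited functions survives a constant bit error rate.
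\end{abstract}
\maketitle

\section{Introduction}

Sigma-Delta ($\sd$) quantization represents a signal by a long stream of coarse symbols, often single bits. Two properties recommend it. It can be very accurate: Daubechies and DeVore \cite{DD} obtained every polynomial rate in the number of samples, and G\"unt\"urk \cite{G} obtained an exponential rate. It is also robust, in that it tolerates imperfect circuits and gives no bit more weight than another \cite{DD,CD}. Once bits are corrupted, however, the two properties come apart. The usual decoders degrade gracefully, but they lose all of the high-order accuracy. In this paper we show that the accuracy is still present in the corrupted stream, and we recover it.

\subsection{Overview and prior work}
Let $y=Fx$ be the expansion of $x\in\R^d$ in a frame whose $N$ vectors are the rows of $F$. A stable $\sd$ scheme of order $r$ outputs a stream $q$ with
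\begin{equation}\label{eq:sd}
y-q=D^ru,\qquad \|u\|_\infty\le U,
\end{equation}
where $D$ is the difference operator. Suitable linear decoders recover $x$ with error of order $N^{-r}$ for smooth frames \cite{BLPY}, and essentially $(d/N)^{r-1/2}$ for sub-Gaussian frames \cite{KSY}. If instead $y_n=f(n/\lambda)$ for a bandlimited function $f$, the error is of order $\lambda^{-r}$. Taking $r$ proportional to $\lambda$ makes it $e^{-c\lambda}$ \cite{G,DGK}.

At a fixed order the stream is very redundant. Iwen and Saab \cite{IS} proved that $O(d\log N)$ bits, computed from random linear sketches of the integrated stream $D^{-r}q$, retain polynomial accuracy. The error is then exponentially small in the number of stored bits. Decimation gives related encoders \cite{DS,Lin}, and Chou and G\"unt\"urk \cite{CG} reach exponential accuracy without an encoder by changing the quantizer. Iwen and Saab also pointed out how little is known about the set of streams that a $\sd$ scheme can produce. The question we take up is how far apart these streams are.

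Suppose that a fraction $p$ of the bits is flipped. If the entries of $F$ are at most one in modulus, every row of a left inverse of $F$ has $\ell_1$ norm at least one. An adversary can therefore move the output of a linear decoder by about $p$, whatever the order $r$. Even independent flips add noise of order $\sqrt{p/\lambda}$ to a low-pass reconstruction. For memoryless one-bit quantization with random hyperplanes, recovery under adversarial flips is well understood \cite{PV,DM}. There the error cannot fall much below $p$, because nearby signals have nearby streams.

Some error correction is available from spectral zeros. Binary words with a null of order $r$ at frequency zero are at Hamming distance at least $2r$ from each other \cite{IB}. An empty frequency band can be used to cancel impulses, as in a BCH code \cite{W}, but this handles only a bounded number of errors per Nyquist interval. In both cases the correctable fraction tends to zero as the sampling rate grows. Nonlinear decoders for $\sd$ streams have been studied as a way to improve the accuracy for uncorrupted streams \cite{HZ,TV}. We know of no earlier result that retains high-order accuracy at a constant error rate.

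\subsection{Contributions}
We assume only that \eqref{eq:sd} holds with $r\ge2$ and that the symbols are integers. The decoders do not need to know the quantization rule.
\begin{itemize}
\item[\bf 1.] An adversary may alter a constant fraction of the stream, and a polynomial-time decoder still achieves error $O((d/N)^{r-3/2})$ for sub-Gaussian frames and $O(N^{-(r-1)})$ for smooth frames (Theorems \ref{thm:main} and \ref{thm:random}, Example \ref{ex:smooth}).
\item[\bf 2.] The same accuracy can be obtained from a fixed set of $O((d+\log\log N)\log N)$ raw symbols. Thus the exponential rate-distortion tradeoff of \cite{IS} is available from an encoder that only deletes symbols. The shortened stream still corrects random errors at a constant rate (Theorem \ref{thm:random}).
\item[\bf 3.] For bandlimited functions, the error is $O(\lambda^{-(r-1)})$ when a constant fraction of each Nyquist interval is corrupted. Under \eqref{eq:sd} alone this order is optimal (Theorem \ref{thm:band} and Proposition \ref{prop:sharp}).
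\item[\bf 4.] If the one-bit schemes of \cite{G,DGK} are run at order proportional to $\lambda$, and each bit is flipped independently with a small constant probability, then the mean squared error can still be made $e^{-c\lambda}$ (Theorem \ref{thm:exp}).
\end{itemize}

The first three results come from one observation. The output of a long decimation filter depends on many symbols, but for a suitable filter its \emph{fractional part} depends on a bounded number of them. Errors elsewhere change the output by an integer, which a coarser estimate can identify. The fact behind this, that the $\sd$ state modulo one is an iterated sum of the input, is classical \cite{Gray,GT}. Recovery from measurements modulo one appears in \cite{Bou}, coarse-to-fine unwrapping in phase estimation \cite{Kit}, and the removal of outliers by $\ell_1$ regression in \cite{CT}. The fourth result uses an empty band, as in \cite{W}, together with a count of the $\pm1$ words that this band fails to distinguish.

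The results have limits. The error rates we tolerate are small constants that we have not optimized. The decoders in Sections \ref{sec:band} and \ref{sec:exp} are not efficient. We also do not determine the best exponent $c$, which is open in the published literature even for uncorrupted streams \cite{KW}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:frames} treats finite frames, and Section \ref{sec:band} treats bandlimited functions at a fixed order. Section \ref{sec:exp} proves exponential accuracy under random errors.

\section{Preliminaries}\label{sec:prelim}

A polynomial $P(z)=\sum_iP_iz^i$ acts on sequences by $(Pa)_n=\sum_iP_ia_{n-i}$, and $\|P\|_1$, $\|P\|_2$ are the norms of its coefficient vector. In this notation $D=1-z$. Vectors in $\R^N$ are extended by zero to the indices $n\le0$. We write $S_T=1+z+\dots+z^{T-1}$.

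\subsection{Sigma-Delta Quantization}
\begin{Def}
Let $r\in\mathbb N$ and $U\ge1$. An integer sequence $q$ is an $(r,U)$-stream for a real sequence $y$ if \eqref{eq:sd} holds for some $u$.
\end{Def}
After rescaling, every midrise alphabet consists of odd integers. So every stable $r$th order scheme in the sense of \cite{IS} produces $(r,U)$-streams. So does a scheme with an imperfect comparator, as long as it remains stable. One-bit schemes exist for all orders.

\begin{prop}[\cite{G,DGK}]\label{prop:G}
For each $\mu<1$ there is $A\ge1$ such that, for every $r$, some causal scheme assigns to each $y$ with $\|y\|_\infty\le\mu$ an $(r,(Ar)^r)$-stream with values in $\{-1,1\}$.
\end{prop}
Streams indexed by all of $\Z$ arise as limit points of streams started at earlier and earlier times.

\subsection{Bandlimited Functions and Exponential Sums}
Let $\B$ be the space of bounded continuous real functions with spectrum in $[-\pi,\pi]$. Each $f\in\B$ extends to an entire function with $|f(x+iv)|\le e^{\pi|v|}\|f\|_\infty$, and it satisfies Bernstein's inequality $\|f'\|_\infty\le\pi\|f\|_\infty$. At oversampling rate $\lambda$, a stream for $f$ means a stream for $(f(n/\lambda))_{n\in\Z}$.

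We need two inequalities for polynomials on arcs. The first is due to Borwein and Erd\'elyi \cite{BE}. The second is Tur\'an's lemma; see \cite{Naz}.

\begin{prop}\label{prop:arcs}
There are absolute constants $C_1,C_2\ge2$ with the following properties. Let $Q$ be a polynomial, and put $\|Q\|_{[a]}=\max_{|\ph i|\le a}|Q(e^{i\phi})|$ for $0<a\le\pi$.
\begin{enumerate}
\item[(a)] If $|Q(0)|=1$ and all coefficients have modulus at most one, then $\|Q\|_{[a]}\ge e^{-C_1/a}$.
\item[(b)] If $Q$ has $w$ nonzero coefficients and $a\le a'\le \pi$, then $\|Q\|_{[a']}\le(C_2a'/a)^{w}\|Q\|_{[a]}$.
\end{enumerate}
\end{prop}

\section{Correcting Adversarial Errors in Finite Frame Expansions}\label{sec:frames}

In this section and the next, $r\ge2$ and $s=r-1$. We begin with the filters whose fractional parts are locally determined. Given an integer $M\ge2$, set
\[
B=\frac{S_M}{M},\qquad E=\frac{1-B}{1-z},\qquad \Phi=1-(1-B)^s .
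\]
Since $B(1)=1$, $E$ is a polynomial of degree $M-2$. For $j\ge0$ let $T_j=2^jM$ and define
\[
K_j=S_{T_j}^s\,\Phi,\qquad W_0=K_0,\qquad W_j=-(1-z^{T_j})^sE^s\quad(j\ge1).
\]
Both $K_j$ and $W_j$ have degree less than $2sT_j$. Each $W_j$ has at most
\[
L:=s(s+1)M
\]
nonzero coefficients. From $\Phi(1)=1$, $\|\Phi\|_1\le2^s$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:K}
K_j(1)=T_j^s,\qquad \|K_j\|_1\le2^sT_j^s,\qquad \frac{T_j^{s-1/2}}{\sqrt{2s}}\le\|K_j\|_2\le2^sT_j^{s-1/2}.
\end{equation}

\begin{lem}\label{lem:local}
Let $q$ be an $(r,U)$-stream for $y$, and put $\eta=2^{2s+1}U/M$. Then for every $j\ge0$,
\[
\|K_jq-K_jy\|_\infty\le\eta\qquad\text{and}\qquad (K_jq)_n-(W_jq)_n\in\Z\quad\text{for all }n .
\]
\end{lem}

\noindent\textit{Proof:} By \eqref{eq:sd}, $K_j(y-q)=(1-z^{T_j})^s(1-z)\Phi u$. The polynomial $\Phi$ is a combination of $B,\dots,B^s$ whose coefficients have absolute sum less than $2^s$, and $\|(1-z)B^i\|_1\le2/M$ for $i\ge1$. This gives the first claim. For $j\ge1$,
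\[
K_j=S_{T_j}^s-S_{T_j}^s(1-z)^sE^s=S_{T_j}^s+W_j ,
\]
and $S_{T_j}^sq$ is an integer sequence. For $j=0$ the second claim is trivial. $\Box$\medskip

Let $\tilde q$ be a corrupted copy of $q$. Call an index $n$ \emph{spoiled at level $j$} if $\tilde q$ and $q$ differ at a position that enters $(W_jq)_n$. One wrong symbol spoils at most $L$ indices at each level, however large $T_j$ is.

The frame must not hide a direction in a small set of indices, since an adversary could then erase that direction. The next definition rules this out at each scale.

\begin{Def}\label{def:reg}
Let $I_0,\dots,I_J\subset\{1,\dots,N\}$ be nonempty, and let $\kappa\ge1$. The frame $F$ is $\kappa$-regular on these sets, with gains $\gamma_0,\dots,\gamma_J>0$, if $\gamma_{j+1}\le\kappa\gamma_j$ for $j<J$ and, for all $j\le J$ and $v\in\R^d$,
\[
\frac1{|I_j|}\sum_{n\in I_j}|(K_jFv)_n|\ge\gamma_j\|v\|_2,\qquad
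\Big(\frac1{|I_j|}\sum_{n\in I_j}|(K_jFv)_n|^2\Big)^{1/2}\le\kappa\gamma_j\|v\|_2 .
\]
\end{Def}

The decoder runs through the levels $j=0,\dots,J$. For $n\in I_j$, it sets $b_n=(W_0\tilde q)_n$ if $j=0$. If $j\ge1$, it takes for $b_n$ the element of $(W_j\tilde q)_n+\Z$ nearest to $(K_jF\hat x_{j-1})_n$. It then solves the linear program
\begin{equation}\label{eq:LP}
\hat x_j\in\operatorname*{arg\,min}_{v\in\R^d}\ \sum_{n\in I_j}|b_n-(K_jFv)_n| .
\end{equation}

\begin{thm}\label{thm:main}
Let $F$ be $\kappa$-regular, and suppose that $\eta\le1/(100\kappa^3)$. Let $q$ be an $(r,U)$-stream for $Fx$. Suppose that, for every $j\le J$, at most $|I_j|/(32\kappa^2)$ indices of $I_j$ are spoiled at level $j$. Then
\[
\|x-\hat x_J\|_2\le4\eta/\gamma_J .
\]
\end{thm}

\noindent\textit{Proof:} We show by induction that $\|x-\hat x_j\|_2\le4\eta/\gamma_j$. Let $S\subset I_j$ consist of the spoiled indices and, if $j\ge1$, the indices with $|(K_jF(x-\hat x_{j-1}))_n|\ge1/4$. By the induction hypothesis, the root mean square of $K_jF(x-\hat x_{j-1})$ on $I_j$ is at most $\kappa\gamma_j\cdot4\eta/\gamma_{j-1}\le4\kappa^2\eta$. Chebyshev's inequality therefore gives
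\[
\frac{|S|}{|I_j|}\le\frac1{32\kappa^2}+(16\kappa^2\eta)^2\le\frac1{16\kappa^2}.
\]
We claim that $b_n=(K_jq)_n$ for $n\in I_j\setminus S$. This is clear for $j=0$. For $j\ge1$, Lemma \ref{lem:local} shows that $(K_jq)_n$ belongs to $(W_j\tilde q)_n+\Z$ and lies within $\eta+1/4<1/2$ of $(K_jF\hat x_{j-1})_n$, so it is the nearest element.

Regard $e=b-K_jFx$ and $a=K_jF(\hat x_j-x)$ as vectors on $I_j$. We have just seen that $|e_n|\le\eta$ off $S$, and \eqref{eq:LP} gives $\|e-a\|_1\le\|e\|_1$. Using $|e_n-a_n|\ge|e_n|-|a_n|$ on $S$ and $|e_n-a_n|\ge|a_n|-|e_n|$ off $S$, we obtain
\[
\|a\|_1-2\|a|_S\|_1\le2\eta|I_j| .
\]
By regularity, $\|a\|_1\ge|I_j|\gamma_j\|\hat x_j-x\|_2$, while
\[
\|a|_S\|_1\le|S|^{1/2}\|a\|_2\le\tfrac14|I_j|\gamma_j\|\hat x_j-x\|_2 .
\]
Hence $\gamma_j\|\hat x_j-x\|_2\le4\eta$. $\Box$

\subsection{Examples of regular frames}
In both examples $\kappa$ does not depend on $M$. We may therefore take
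\begin{equation}\label{eq:M}
M=\lceil100\,\kappa^32^{2s+1}U\rceil ,
\end{equation}
so that Theorem \ref{thm:main} applies and $L$ is at most a constant multiple of $U$.

\begin{thm}\label{thm:random}
Let $F\in\R^{N\times d}$ have independent entries with mean zero, variance one and sub-Gaussian norm at most $\sigma$. There are $c,C>0$, depending only on $r$ and $\sigma$, with the following property. Let $m\ge Cd$ be an integer and $N\ge CUm$. With probability at least $1-e^{-cm}\log_2N$, both statements below hold for every $x\in\R^d$ and every $(r,U)$-stream $q$ for $Fx$.
\begin{enumerate}
\item[(i)] From any $\tilde q$ that differs from $q$ in at most $cN/U$ positions, the decoder \eqref{eq:LP} returns $\hat x$ with
\begin{equation}\label{eq:err}
\|x-\hat x\|_2\le C\,(m/N)^{r-3/2}.
\end{equation}
\item[(ii)] The decoder achieves \eqref{eq:err} from the restriction of $q$ to a set $\Omega$ of at most $CUm\log_2(N/m)$ positions. This set does not depend on $F$, $x$ or $q$. If the retained symbols are corrupted independently, each with probability at most $c/U$, then \eqref{eq:err} still holds with probability at least $1-e^{-cm}\log_2N$ over the errors.
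\end{enumerate}
\end{thm}

\noindent\textit{Proof:} Put $\ell_j=2sT_j$, and let $J$ be the largest integer with $(m+1)\ell_J\le N$. Then $T_J\ge N/(4s(m+1))$ and $J+1\le\log_2(N/m)$. We use the sets
\[
I_j=\{\ell_j,\ell_j+1,\dots,\lfloor N/\ell_j\rfloor\ell_j-1\}\ \text{ for (i)},\qquad
I_j=\{\ell_j,2\ell_j,\dots,m\ell_j\}\ \text{ for (ii)}.
\]
In both cases $I_j$ is a disjoint union of progressions with difference $\ell_j$ and a common length $m'\ge m$.

Fix $j$ and a unit vector $v$, and set $X_n=(K_jFv)_n/\|K_j\|_2$ for $n\in I_j$. Each $X_n$ is a combination of independent entries of $F$ whose coefficient vector has Euclidean norm one. So $\E X_n^2=1$, and the sub-Gaussian norm of $X_n$ is $O(\sigma)$ \cite[Ch.~2]{V}. By H\"older's inequality, $\E|X_n|\ge(\E X_n^4)^{-1/2}\ge c_1$, where $c_1=c_1(\sigma)\in(0,1]$.

Since $\deg K_j<\ell_j$, the $X_n$ along one progression involve disjoint rows of $F$ and are independent. Let $Y$ be the average over one progression of $X_n^2-1$, or of $|X_n|-\E|X_n|$. These variables are centered and sub-exponential, so $\E e^{\theta m'Y}\le e^{C'\theta^2m'}$ for $|\theta|\le c'$, with $c',C'$ depending on $\sigma$. By convexity the same bound holds for the average over all of $I_j$. Thus, except with probability $2e^{-c_2m}$, the average of $X_n^2$ over $I_j$ is at most $2$ and the average of $|X_n|$ is at least $c_1/2$.

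Apply this to each point of a $(c_1/8)$-net of the unit sphere with at most $(24/c_1)^d$ points. When $m\ge Cd$, all these events hold except with probability $e^{-c_2m/2}$. The usual approximation argument then shows, for all unit $v$, that the root mean square of $X_n$ is at most $2$ and that the average of $|X_n|$ is at least $c_1/2-2c_1/8=c_1/4$. Take a union bound over $j$ and over the two families of sets. By \eqref{eq:K}, $F$ is then $\kappa$-regular on both families, with
\[
\gamma_j=\frac{c_1}{4\sqrt{2s}}\,T_j^{s-1/2},\qquad \kappa=\frac{2^{s+3}\sqrt{2s}}{c_1}.
\]
The bound in Theorem \ref{thm:main} becomes \eqref{eq:err}, and it remains to count spoiled indices.

In (i) we have $|I_j|\ge N-2\ell_j\ge N/2$, and at most $cLN/U$ indices are spoiled. This is at most $|I_j|/(32\kappa^2)$ for small $c$.

In (ii), let $\Omega$ be the set of positions entering some $(W_jq)_n$ with $n\in I_j$ and $j\le J$. Then $|\Omega|\le Lm(J+1)$. Different indices of $I_j$ use disjoint positions. Under random errors they are therefore spoiled independently, each with probability at most $cL/U\le1/(64\kappa^2)$. Chernoff's bound and a union bound over $j$ finish the proof. $\Box$

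\begin{rem}
For a one-bit scheme, part (ii) stores $\mathcal R=|\Omega|$ bits, and \eqref{eq:err} gives the distortion
\[
\mathcal D\le C\exp\big(-c\,\mathcal R/(Um)\big).
\]
For $m$ of order $d$ this has the same form as the tradeoff in \cite{IS}; a high success probability requires $m$ to be of order $d+\log\log N$. The encoder of \cite{IS} integrates the whole stream and applies a random matrix, and its decoder is linear. Here the encoder performs no arithmetic, and the work is moved to the decoder.
\end{rem}

\begin{ex}[Smooth frames]\label{ex:smooth}
Let the $n$th row of $F$ be $\mathcal E(n/N)$, where $\mathcal E:[0,1]\to\R^d$ is Lipschitz and has linearly independent coordinates. This covers the harmonic frames. Put $a=\min_{\|v\|_2=1}\int_0^1|\langle\mathcal E,v\rangle|>0$. By \eqref{eq:K}, if $2sT_j\le\epsilon N\le n$, then
\[
\big|T_j^{-s}(K_jFv)_n-\langle\mathcal E(n/N),v\rangle\big|\le2^s\epsilon\operatorname{Lip}(\mathcal E)\|v\|_2 .
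\]
Fix a small $\epsilon$, and let $J$ be maximal with $2sT_J\le\epsilon N$. For every $j$, take $I_j$ to be either all the indices in $[\epsilon N,N]$, or a sufficiently large fixed number of them, evenly spread. Comparing Riemann sums with the integral shows that, for large $N$, the frame is regular with $\gamma_j=aT_j^s/2$ and with $\kappa$ depending only on $\mathcal E$ and $r$. Choose $M$ by \eqref{eq:M}. For $N\ge CU$, Theorem \ref{thm:main} gives the error $CN^{-(r-1)}$ in the presence of $cN/U$ arbitrary errors. It also gives this error from $CU\log N$ uncorrupted symbols at fixed positions. Here $c$ and $C$ depend on $\mathcal E$ and $r$.
\end{ex}

\section{Correcting Adversarial Errors for Bandlimited Functions}\label{sec:band}

A bandlimited function can be changed essentially within a few Nyquist intervals, so the errors must now be limited locally. A \emph{block} will mean $\lceil\lambda\rceil$ consecutive indices. We state the result as a bound on the distance between streams.

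\begin{thm}\label{thm:band}
There are $c,C>0$, depending only on $r\ge2$, such that the following holds for $\lambda\ge CU$. Let $q$ and $q'$ be $(r,U)$-streams for $f,f'\in\B$ that differ in at most $c\lambda/U$ positions of every block. Then
\[
\|f-f'\|_\infty\le C\lambda^{-(r-1)} .
\]
\end{thm}

In particular, suppose an adversary alters at most $c\lambda/(2U)$ symbols per block. Then any function that has a stream within this distance of the received one approximates $f$ to within $C\lambda^{-(r-1)}$.\medskip

\noindent\textit{Proof:} Take $M=\lceil2^{3s+5}U\rceil$, so that $\eta\le2^{-s-4}$. Put $h=f-f'$ and
\[
h_j(t)=\sum_i(K_j)_i\,h(t-i/\lambda),
\]
which belongs to $\B$. Define spoiled indices as before, with $q'$ in place of $\tilde q$. At each level, a block contains at most $cL\lambda/U$ of them, which is less than $\lambda/8$ for small $c$. If $n$ is not spoiled, Lemma \ref{lem:local} shows that $h_j(n/\lambda)$ is within $2\eta$ of an integer, and within $2\eta$ of zero when $j=0$.

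We claim that $\|h_j\|_\infty\le4\eta$ for all $j$. Since $K_j=(1+z^{T_{j-1}})^sK_{j-1}$, the claim for $j-1$ gives $\|h_j\|_\infty\le2^{s+2}\eta\le1/4$. So for $j\ge1$ too the integer is zero, and $|h_j(n/\lambda)|\le2\eta$ at every unspoiled $n$. Choose $t$ with $|h_j(t)|\ge\frac34\|h_j\|_\infty$. By Bernstein's inequality, $|h_j|\ge\frac12\|h_j\|_\infty$ within distance $1/(4\pi)$ of $t$. This interval contains at least $\lambda/8$ sample points, all in one block, and one of them is unspoiled. The claim follows.

Let $J$ be maximal with $T_J\le\lambda/(2^{s+2}\pi s)$. By \eqref{eq:K} and Bernstein's inequality,
\[
\|T_J^{-s}h_J-h\|_\infty\le2^s\pi\,\frac{2sT_J}{\lambda}\,\|h\|_\infty\le\tfrac12\|h\|_\infty .
\]
Hence $\|h\|_\infty\le8\eta T_J^{-s}\le C\lambda^{-s}$. $\Box$\medskip

No decoder that relies only on \eqref{eq:sd} can avoid the loss of one order.

\begin{prop}\label{prop:sharp}
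For each $r\ge2$ there are $U,c,C>0$ with the following property. For all $0<\rho\le c$ and $\lambda\ge C$, there are one-bit $(r,U)$-streams for $0$ and for some $f\in\B$ with $\|f\|_\infty\ge c\rho\lambda^{-(r-1)}$ that differ in at most $C(\rho\lambda+1)$ positions of every block.
\end{prop}

\noindent\textit{Proof:} The Thue--Morse polynomial $P=\prod_{i<s}(1-z^{2^i})$ has $2^s$ coefficients, all $\pm1$. It equals $(1-z)^s\psi$, where $\Psi:=\psi(1)\ge1$. Cut $\Z$ into segments of length $2^{s+1}$, and give each segment a label $\sigma\in\{0,\pm1\}$. Fill the segment with the coefficients of $(1-z^{2^s})P$ if $\sigma=0$, and with those of $\sigma(1+z^{2^s})P$ otherwise. The resulting $\pm1$ sequence is $q=D^sk$, where $k$ is bounded in terms of $r$ and sums to $2\Psi\sigma$ over each segment.

Let $Y_n=\rho\lambda\sin(\pi n/\lambda)$. Label each segment by the increment, across that segment, of the integer nearest to $Y/(2\Psi)$. For small $\rho$ these increments lie in $\{0,\pm1\}$. Then $k=Dk'$ for a sequence $k'$ with $\|Y-k'\|_\infty\le U=U(r)$, and so $q$ is an $(r,U)$-stream for $D^rY$. The sequence $D^rY$ consists of the samples of a sinusoid in $\B$ of amplitude $\rho\lambda(2\sin\frac{\pi}{2\lambda})^r$. Taking all labels equal to zero gives a stream for $0$. On a block, $Y$ has variation $O(\rho\lambda)$ and a bounded number of monotone pieces, so only $O(\rho\lambda+1)$ labels there are nonzero. $\Box$

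\section{Exponential Accuracy at a Constant Bit Error Rate}\label{sec:exp}

The error rate allowed in Theorem \ref{thm:band} tends to zero as $r$ grows, so exponential accuracy needs a different argument. In this section we show that a high-order stream satisfies approximate parity checks at frequencies just outside the signal band, and that these checks correct random errors at a constant rate.

Fix $A\ge1$ and $0<\epsilon\le e^{-9}/A$. Throughout, $r=\lfloor\epsilon\lambda\rfloor$, the function $f\in\B$ satisfies $\|f\|_\infty\le1$, and $q\in\{-1,1\}^\Z$ is an $(r,(Ar)^r)$-stream for $f$. Proposition \ref{prop:G} supplies such streams when $\|f\|_\infty\le\mu<1$. We assume that $\lambda$ is large in terms of $\epsilon$. Put
\[
\beta=\epsilon/2,\qquad V=\lceil\lambda^2\rceil,\qquad \Gamma=\Big\{\frac1{1+i\xi}:\ \frac6\lambda\le\xi\le\frac7\lambda\Big\}.
\]
We say that a sequence $a$ \emph{passes the check at $t$} if
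\begin{equation}\label{eq:check}
\Big|\sum_{|n|\le V}a_{t+n}\,e^{-n^2/\lambda^3}z^n\Big|\le e^{-\beta\lambda}\qquad\text{for all }z\in\Gamma .
\end{equation}

\begin{lem}\label{lem:check}
The stream $q$ passes the check at every $t\in\Z$.
\end{lem}

\noindent\textit{Proof:} Write $z=e^{-\alpha-i\theta}$, so that $0\le\alpha\le25/\lambda^2$ and $5.9/\lambda\le\theta\le7/\lambda$. The entire function $g(w)=\exp(-w^2/\lambda^3-(\alpha+i\theta)w)$ satisfies
\begin{equation}\label{eq:g}
\int_\R|g(x+iv)|\,dx\le\lambda^2e^{v^2/\lambda^3+\theta v},\qquad\sum_{|n|>V}|g(n)|\le e^{-\lambda/2}.
\end{equation}
We may therefore extend the sum in \eqref{eq:check} to all $n$, and treat the two terms of $q=y-D^ru$ separately.

By Poisson summation,
\[
\sum_ng(n)y_{t+n}=\sum_{k\in\Z}\int_\R g(x)f\Big(\frac{t+x}\lambda\Big)e^{-2\pi ikx}\,dx .
\]
Move the contour to imaginary part $-\lambda^2$ if $k\ge0$, and to $\lambda^2$ if $k<0$. By \eqref{eq:g}, the $k$th integral is at most $\lambda^2\exp((1+\pi)\lambda-|\theta+2\pi k|\lambda^2)$ in modulus. The total is at most $e^{-\lambda}$.

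For the second term, Cauchy's formula on circles of radius $r\lambda$, together with \eqref{eq:g} and $r\le\lambda$, gives
\[
\int_\R|g^{(r)}|\le r!\,(r\lambda)^{-r}\lambda^2e^{r^2/\lambda+7r}\le\lambda^2(e^8/\lambda)^r .
\]
Summation by parts then yields
\[
\Big|\sum_ng(n)(D^ru)_{t+n}\Big|\le\|u\|_\infty\int_\R|g^{(r)}|\le\lambda^2(e^8A\epsilon)^r\le\lambda^2e^{-r}.
\]
Finally, $e^{-\lambda/2}+e^{-\lambda}+\lambda^2e^{-r}\le e^{-\beta\lambda}$. $\Box$\medskip

The next lemma says that two sequences which pass the checks cannot separate by differing in only a few places.

\begin{lem}\label{lem:dist}
There is $c_0=c_0(\beta)\in(0,1]$ with the following property. Suppose that two $\pm1$ sequences $a,a'$ pass the check at $t$, agree on $[t-V,t)$, and differ at $t$. Then, for every integer $1\le\ell\le V$, they differ in at least $c_0\sqrt\ell$ positions of $[t,t+\ell]$.
\end{lem}

\noindent\textit{Proof:} Put $\tau=\ell^{-1/2}\ge1/(2\lambda)$. By decreasing $c_0$ we may assume that $\tau$ is small in terms of $\beta$. The polynomial
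\[
P(z)=\sum_{n=0}^VP_nz^n,\qquad P_n=\tfrac12(a_{t+n}-a'_{t+n})e^{-n^2/\lambda^3},
\]
has $|P_0|=1$ and $|P_n|\le1$, and $|P|\le e^{-\beta\lambda}$ on $\Gamma$.

We first carry this smallness to distance $\tau$ from the unit circle. For $\operatorname{Re}\zeta\ge0$, let $z=1/(1+\zeta)$ and $G(\zeta)=(1-z)^2P(z)$. For these $z$ we have $|1-z|^2\le1-|z|^2\le2(1-|z|)$, so $|G|\le2$. On the segment $i[6/\lambda,7/\lambda]$ we have $|G|\le e^{-\beta\lambda}$. If $z=e^{-\tau+i\phi}$ with $|\phi|\le\tau$, then $\operatorname{Re}\zeta\ge\tau/2$ and $|\zeta|\le2\tau$. The harmonic measure of the segment at such a $\zeta$ is
\[
\frac1\pi\int_{6/\lambda}^{7/\lambda}\frac{\operatorname{Re}\zeta}{|\zeta-i\xi|^2}\,d\xi\ \ge\ \frac1{\pi\lambda}\cdot\frac{\tau/2}{(16\tau)^2}=\frac1{512\pi\lambda\tau}.
\]
Since $\log|G|$ is subharmonic and $|1-z|\ge\tau/2$, it follows that
\[
|P(e^{-\tau+i\phi})|\le8\tau^{-2}e^{-\beta/(512\pi\tau)},\qquad|\phi|\le\tau .
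\]

Now let $Q(z)=\sum_{n\le\ell}P_ne^{-\tau n}z^n$. Its number $w$ of nonzero coefficients is the quantity to be bounded. The omitted terms contribute at most $e^{-1/\tau}/\tau$ on the unit circle. Hence $\|Q\|_{[\tau]}\le e^{-\beta'/\tau}$, where $\beta'=\beta/2000$. Put $R=2C_1/\beta'$. Since $\tau$ is small, $R\tau\le\pi$, and Proposition \ref{prop:arcs} gives
\[
e^{-\beta'/(2\tau)}\le\|Q\|_{[R\tau]}\le(C_2R)^we^{-\beta'/\tau}.
\]
Thus $w\ge\beta'\sqrt\ell/(2\log(C_2R))$. $\Box$\medskip

Let $H=8V^2$. Call a $\pm1$ word on $[-H,H]$ \emph{admissible} if it passes the check at every $t$ with $|t|\le H-V$. For $\C\subset[-H,H]$, let $q^\C$ be the word obtained from $q|_{[-H,H]}$ by flipping the bits in $\C$. Call $\C$ a \emph{cluster} if $0\in\C$, consecutive elements of $\C$ are at most $2V$ apart, and $q^\C$ is admissible.

Counting clusters by listing their elements would cost a factor of order $V$ per element, which would force the error rate to vanish with $\lambda$. The following lemma reduces this factor to a constant.

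\begin{lem}\label{lem:count}
Every cluster has at least $c_0\lambda$ elements. There is $C_3=C_3(\beta)$ such that at most $H\,2^{C_3w}$ clusters have exactly $w$ elements.
\end{lem}

\noindent\textit{Proof:} Let $|\C|=w$, $t_0=\min\C$ and $t_1=\max\C$. Call $[-H+V,H-2V]$ the inner interval. If it contains $\C$, then Lemma \ref{lem:dist}, applied to $q$ and $q^\C$ at $t_0$ with $\ell=V$, gives $w\ge c_0\lambda$. Otherwise $w\ge(H-2V)/(2V)\ge3V$. This proves the first claim.

For the second, we describe $\C$ by the number $t_0$ and a binary record of length $O(w)$. The record begins with a bit stating whether $\C$ lies in the inner interval. If it does not, we list the $3V\le w$ symbols of $q^\C$ outside that interval. We then scan from $t=\max(t_0,-H+V)$ for as long as $t\le\min(t_1,H-2V)$. Call a power of two $\ell\le V$ \emph{light} at $t$ if
\[
|\C\cap[t,t+2\ell)|<\tfrac12c_0\sqrt\ell .
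\]
If no $\ell$ is light, we record the symbol $q^\C_t$ and advance by one. Otherwise we record the largest light $\ell$ and advance by $\ell$. We use a prefix code in which a symbol costs $3$ bits, the largest power of two not exceeding $V$ costs $2$ bits, and any other $\ell=2^j$ costs $j+2$ bits.

The description determines $\C$. Indeed, let $\C$ and $\C'$ have the same description. Then $q^\C$ and $q^{\C'}$ agree before the scan starts and after it ends. Suppose that they agree before $t$ and that $\ell$ is recorded at $t$. If their first disagreement were at some $t'<t+\ell$, then Lemma \ref{lem:dist} would give at least $c_0\sqrt\ell$ disagreements in $[t',t'+\ell]\subset[t,t+2\ell)$. The lemma applies because $|t'|\le H-V$. But every disagreement lies in $\C\cup\C'$, and $\ell$ is light for both sets, so there are fewer than $c_0\sqrt\ell$. Hence the two words agree after every step.

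It remains to bound the length of the record. If a symbol is recorded at $t$, then $[t,t+2)$ meets $\C$, so there are at most $2w$ such steps. Steps of the largest size exceed $V/2$ and start in $[t_0,t_1]$, so there are at most $4w$ of them. If a smaller $\ell=2^j$ is recorded at $t$, then $2\ell$ is not light, and $[t,t+4\ell)$ contains at least $\frac12c_02^{j/2}$ elements of $\C$. Steps of this size start at least $\ell$ apart, so each element lies in at most four such intervals. There are therefore at most $8w/(c_02^{j/2})$ of these steps. The record has at most
\[
1+w+6w+8w+\frac{8w}{c_0}\sum_{j\ge0}\frac{j+2}{2^{j/2}}
\]
bits, and $t_0$ has at most $H+1$ possible values. $\Box$\medskip

The decoder uses a sliding window. To estimate $q_n$, it finds an admissible word nearest in Hamming distance to $(\tilde q_{n+i})_{|i|\le H}$, and it outputs the central symbol $\hat q_n$ of that word. We then reconstruct in the usual way. Fix a real Schwartz function $\varphi$ whose Fourier transform equals one on $[-\pi,\pi]$ and vanishes outside $[-2\pi,2\pi]$, and set
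\[
\hat f(t)=\frac1\lambda\sum_{n\in\Z}\hat q_n\,\varphi(t-n/\lambda).
\]

\begin{thm}\label{thm:exp}
There are $p_0,c,\lambda_0>0$, depending only on $\epsilon$ and $\varphi$, such that the following holds for $\lambda\ge\lambda_0$ and all $f$ and $q$ as above. Let $\tilde q$ be obtained from $q$ by flipping each bit independently with probability at most $p_0$. Then
\[
\sup_{n\in\Z}\mathbb P(\hat q_n\ne q_n)\le e^{-c\lambda}\qquad\text{and}\qquad\sup_{t\in\R}\ \E\,|f(t)-\hat f(t)|^2\le e^{-c\lambda}.
\]
\end{thm}

\noindent\textit{Proof:} By translation we may take $n=0$. By Lemma \ref{lem:check}, $q|_{[-H,H]}$ is admissible. Let $a$ be the word chosen by the decoder, and suppose that $a_0\ne q_0$. Split the set where $a$ and $q$ differ at every gap longer than $2V$, and let $\C$ be the piece containing $0$.

The window of a check meets at most one piece. So, on that window, $q^\C$ coincides with $a$ or with $q$, and hence $\C$ is a cluster. For the same reason, the word obtained from $a$ by restoring $q$ on $\C$ is admissible. As $a$ is a nearest admissible word, at least half of the bits in $\C$ must have been flipped. For a fixed set with $w$ elements, this has probability at most $(2\sqrt{p_0})^w$.

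Take $p_0=2^{-2C_3-4}$. Lemma \ref{lem:count} then gives
\[
\mathbb P(\hat q_0\ne q_0)\le\sum_{w\ge c_0\lambda}H\,2^{C_3w}(2\sqrt{p_0})^w\le2H\,2^{-c_0\lambda}.
\]
Since $H=O(\lambda^4)$, the first claim follows.

For the second, we use the sampling theorem, summation by parts, and Bernstein's inequality in $L^1$ to get
\[
\Big|f(t)-\frac1\lambda\sum_nq_n\varphi(t-n/\lambda)\Big|\le(Ar)^r\lambda^{-r}\|\varphi^{(r)}\|_1\le(2\pi A\epsilon)^r\|\varphi\|_1\le e^{-r}\|\varphi\|_1 .
\]
By Minkowski's inequality, replacing $q$ by $\hat q$ adds a root mean square error of at most
\[
\frac2\lambda\sum_n|\varphi(t-n/\lambda)|\ \mathbb P(\hat q_n\ne q_n)^{1/2}.
\]
The sums $\lambda^{-1}\sum_n|\varphi(t-n/\lambda)|$ are bounded uniformly in $t$ and $\lambda\ge1$. Decreasing $c$ completes the proof. $\Box$

\begin{rem}
The stream has $\lambda$ bits per Nyquist interval, so entropy bounds rule out a worst-case error smaller than $e^{-C\lambda}$ even without corruption (see \cite{G,KW}). A constant bit error rate therefore affects at most the constant in the exponent. Independence was used only through the bound $p_0^{|S|}$ on the probability that all bits in a given set $S$ are flipped, and the theorem holds for every error process with this property.
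\end{rem}

\end{document}
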